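\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\medskip\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\title{Short proofs of the Betti number bounds for Pfaffian sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zell's thesis bounds the Betti numbers of semi-Pfaffian sets, of their
projections and of their limits. We give short proofs of these bounds. The
inequalities for fibered products and for Hausdorff limits both follow from
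lifting the vertices of a fine triangulation. The semi-Pfaffian bound follows,
with a smaller constant, from the exact sequence of a closed subset.
\end{abstract}

\begin{center}
{\bf Index of notations}

\medskip
\begin{tabular}{ll}
$b_k(X),\ b(X)$ & the rank of the singular homology group $H_k(X)$; the sum of these ranks\\
$A^\e$ & the open $\e$-neighbourhood of $A\sub\R^n$\\
$W^p_f$ & the fibered product $\{(x_0,\dots,x_p)\mid f(x_0)=\cdots=f(x_p)\}$\\
$\rho_p(x_0,\dots,x_p)$ & the polynomial $\sum_{i<j}|x_i-x_j|^2$\\
$D^p(S,\delta)$ & the expanded diagonal $\{x\in S^{p+1}\mid \rho_p(x)\le\delta\}$\\
$X_\lambda$ & the fiber of $X\sub\R^n\times(0,\infty)$ at $\lambda$\\
$\check X$ & the set $\{x\mid (x,0)\in\overline X\}$\\
$\lambda\ll1$ & for all sufficiently small $\lambda>0$
\end{tabular}
\end{center}

\section*{Introduction}

\subsection*{Pfaffian functions and Pfaffian sets}

Analytic functions $f_1,\dots,f_\ell$ on an open set $\U\sub\R^n$ form a
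{\bf Pfaffian chain} of degree $\alpha$ when every partial derivative of $f_i$
is a polynomial of degree at most $\alpha$ in $x,f_1,\dots,f_i$. A polynomial
of degree $\beta$ in $x,f_1,\dots,f_\ell$ is a {\bf Pfaffian function} of degree
$\beta$. Its directional derivatives have degree at most $\alpha+\beta-1$.
Khovanskii \cite[\S3.12]{Kh} proved that $n$ such functions, of degrees
$\beta_1,\dots,\beta_n$, have at most
\begin{equation}\label{eq:kh}
2^{\ell(\ell-1)/2}\,\beta_1\cdots\beta_n\,
\bigl(\beta_1+\cdots+\beta_n-n+\min(n,\ell)\alpha+1\bigr)^\ell
\end{equation}
non-degenerate common zeros when $\U$ is $\R^n$, an orthant or a box (see also
\cite{GV04}, and \cite{LN} for a recent proof over $\R^n$).

This count is the only quantitative input in what follows, so we give it a
name. Equip $\U^{p+1}$ with the chain made of $p+1$ copies of the given one.
For $\beta\ge1$, let $\kappa_p(\beta)$ be the supremum of the number of
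non-degenerate solutions in $\U^{p+1}$ of $(p+1)n$ Pfaffian equations, one of
degree at most $2\beta$ and the others of degree at most $\alpha+2\beta-1$.

A {\bf semi-Pfaffian set} is described by a Boolean combination of sign
conditions on a family $\Pc=\{P_1,\dots,P_s\}$ of Pfaffian functions, and a
{\bf variety} by a system of equations. A formula is {\bf $\Pc$-closed} if it is
built from the atoms $P_i\ge0$, $P_i\le0$, $P_i=0$ without negations.
Projections of semi-Pfaffian sets are called {\bf sub-Pfaffian}. A
{\bf semi-Pfaffian couple} consists of two bounded semi-Pfaffian families
$X,Y\sub\R^n\times(0,\infty)$. Of the conditions imposed on it in
\cite[\S1.4]{Z}, we need only that $Y_\lambda$ and $X_\lambda\cup Y_\lambda$ are
compact subsets of $\U_\lambda$. Its {\bf relative closure} is
$(X,Y)_0=\check X\setminus\check Y$. An {\bf exhausting function} for $\U$ is a
positive Pfaffian function $g$ whose sets $\{g\ge c\}$, $c>0$, are compact.

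The word {\em definable} refers to a fixed o-minimal structure on the real
field. As in \cite{Z}, chains and their domains are taken to be definable
(see \cite{Wi}).

\subsection*{Overview of the results}

The principal estimates of Zell's thesis \cite{Z} are spread over its
Chapters~2, 3 and~5. We collect them in one statement. For families, degrees
and the numbers $\kappa_p$ are those of the fiber at $\lambda$.

\begin{theorem}[Main theorem]\label{th:main}
\mbox{}
\begin{itemize}
\item[{\rm(A)}] Let $V\sub\U$ be a compact variety of dimension $d$, and let
$X\sub V$ be given by a $\Pc$-closed formula, with $|\Pc|=s$ and all degrees at
most $\beta$. Then
\[ b(X)\le\tfrac12\,(4s+1)^d\,\kappa_0(\beta). \]

\item[{\rm(B)}] Let $f:X\to Y$ be continuous, definable and compact covering
(every compact subset of $Y$ is the image of a compact subset of $X$). Then,
for all $k$,
\[ b_k(Y)\le\sum_{p+q=k}b_q(W^p_f). \]

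\item[{\rm(C)}] Let $X_0$ be the Hausdorff limit, as $\lambda\to0$, of a bounded
definable family of compact sets $X_\lambda\sub\R^n$. For $\delta\ll1$, then for
$\lambda\ll1$, and for all $k$,
\begin{equation}\label{eq:C1}
b_k(X_0)\le\sum_{p+q=k}b_q\bigl(D^p(X_\lambda,\delta)\bigr).
\end{equation}
Suppose the family is given by a $\Pc$-closed formula on a variety $V$ of
dimension $d+1$ with compact fibers, with $|\Pc|=s$ and all degrees at most
$\beta$. Then, for $\lambda\ll1$,
\begin{equation}\label{eq:C2}
b_k(X_0)\le\tfrac12\sum_{p=0}^k(4s+1)^{(p+1)d}\,\kappa_p(\beta).
\end{equation}

\item[{\rm(D)}] Let $(X,Y)$ be a semi-Pfaffian couple described by $s$ functions
of degree at most $\beta$, on a domain with an exhausting function of degree
$\gamma$. Put $m=(k+1)(n+1)$ and $\beta^*=\max(\beta,2,m\gamma)$. Then, for
$\lambda\ll1$,
\[ b_k\bigl((X,Y)_0\bigr)\le m^2\,\bigl(4m(s+m)+2\bigr)^{2mn}\,
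\max_{p<m}\kappa_p(\beta^*). \]
\end{itemize}
\end{theorem}

The thesis writes its bounds with the function
\[
\V(n,\ell,\alpha,\beta,\gamma)=2^{\ell(\ell-1)/2}\beta(\alpha+\beta-1)^{n-1}\,
\frac{\gamma}{2}\,\bigl[n(\alpha+\beta-1)+\gamma+\min(n,\ell)\alpha\bigr]^\ell .
\]
The count of solutions that it applies on $\U$ and on its powers gives
\begin{equation}\label{eq:kV}
\kappa_p(\beta)\le\V\bigl((p+1)n,(p+1)\ell,\alpha,2\beta,\gamma\bigr).
\end{equation}
On the domains listed after \eqref{eq:kh}, this follows from \eqref{eq:kh} for
any $\gamma\ge2$. Substituting \eqref{eq:kV} in (A) and in \eqref{eq:C2} gives
the formulas of \cite[\S2.2.3 and \S5.2]{Z}, halved and with $4s+1$ in place of
$10s$. Part~(B) is the theorem that opens Chapter~3 of the thesis, and (D) is
an explicit form of the theorem of its \S5.3.

\subsection*{Earlier proofs}

Part (A) is due to Basu \cite{Ba} for polynomials and to Zell \cite{Z99} for
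Pfaffian functions. Their proofs, and the sharper one of Basu, Pollack and Roy
\cite{BPR}, use Mayer--Vietoris inductions with a hierarchy of small
parameters. Basu and Parida \cite{BP} treat sign conditions by duality and
intersections of perturbed hypersurfaces. We combine Basu's perturbation with
the subadditivity of Borel--Moore Betti numbers \cite{MMP}. The latter also
appears in \cite[\S2.4]{Z}, where it yields roughly the square of~(A).

Part (B) is due to Gabrielov, Vorobjov and Zell \cite{GVZ}, and it remains the
tool used for projections \cite{GV09,MV}. The proofs known to us show that a
resolution built from the $W^p_f$ computes the homology of $Y$. They rely on
the connectivity of joins and the Vietoris--Begle theorem \cite{GVZ,BZ10}, on
cohomological descent for sheaves \cite{De}, or on local sections when these
exist \cite{DI,BZ08}. Compact covering maps then require a direct limit.

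The proof of (C) in \cite{Z,Z05} triangulates the function $\lambda$, constructs
compatible surjections $X_\lambda\to X_0$, applies (B), and compares fibered
products with expanded diagonals by generic triviality in two parameters. A
singly exponential bound for (D) was obtained in \cite{Z04}.

\subsection*{Some general remarks about the proofs}

To bound the homology of a set from above, it is enough to factor a homotopy
equivalence through a space that one controls. We do only this. As a result we
need no theorem on maps with acyclic fibers, no spectral sequence, no limit of
homology groups and no generic triviality. Part~(C) no longer depends on (B),
and needs no map from $X_\lambda$ to $X_0$.

The ingredients have precedents. Factoring through a neighbourhood is the usual
proof of semicontinuity of Betti numbers (see for instance \cite{St}). The space
in Lemma~\ref{lem:lift} is Segal's fat realization \cite{Se}. M\'emoli and Wang
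\cite{MW} apply that realization to tuples of small diameter. Mapping a fine
triangulation into a complex of nearby points, and returning by convex
combinations, is familiar for Vietoris--Rips complexes \cite{Ha,AM}. Our
contribution is the observation that this construction proves (B) and (C)
directly.

We do not reprove the convergence of the spectral sequence of \cite{GVZ}, which
the thesis uses only to obtain (B). Nor do we revisit the recursion on
quantifiers that it derives from (B), or its separate count of connected
components.

Two hypotheses deserve comment.
\begin{itemize}
\item Definability is missing from the first statement of (B) in \cite{Z}, but
it is assumed in the proof there, and it cannot simply be dropped. Join two
Warsaw circles at a point off their limit segments, and let $f$ collapse each
limit segment. The image is a figure eight, whereas $b_1(X)+b_0(W^1_f)=1$.
\item We keep $\kappa_p$ as a parameter because an exhausting function alone
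does not guarantee \eqref{eq:kV}. In polar coordinates, the spiral strip
$2<r<R$, $|r-\theta|<1$ carries the chain $(1/r,\theta)$ and the exhausting
function $(r-2)(R-r)(1-(r-\theta)^2)$, with degrees independent of $R$. Yet
$r\sin\theta=r-\theta=0$ has about $R/\pi$ non-degenerate solutions.
Theorem~\ref{th:main} holds on such domains too, and it yields the printed
formulas wherever the count behind them is valid.
\end{itemize}

\section{Preliminaries}

From o-minimality we use the triangulation theorem, the monotonicity theorem
and the basic properties of dimension \cite{vdD}. The following consequence of
triangulation is standard (compare \cite[Lemma~2.6]{MV}).

\begin{lemma}[Tame neighbourhoods]\label{lem:tame}
Let $Z\sub T\sub\R^n$ be definable. There is a homotopy equivalence
$\varphi:|K|\to Z$, where $K$ is a finite simplicial complex of dimension at
most $n$. There is also a definable set $O\supseteq Z$, open in $T$, such that
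the inclusion $Z\to O$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By triangulation we may assume that $Z$ and $T$ are unions of open simplices of
a finite complex. In its barycentric subdivision, mark the vertices that lie in
$Z$. Let $K$ be the subcomplex they span, and let $O$ be the set of points of
$T$ with a positive coordinate at some marked vertex. Deform $O$ by shrinking
the unmarked coordinates linearly to zero and renormalizing.

A point whose positive coordinates sit at the barycenters of
$\sigma_0<\cdots<\sigma_j$ lies in the open simplex $\sigma_j$. Hence
$|K|\sub Z\sub O$, and every point stays in its original open simplex until the
last instant, when it reaches $|K|$. So both $Z$ and $O$ deformation retract
onto $|K|$.
\end{proof}

We call the compact set $L=\varphi(|K|)$ a {\em core} of $Z$, and $O$ a
{\em tame neighbourhood} of $Z$ in $T$. The equivalence $|K|\to O$ factors
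through any set between $L$ and $O$, so
\begin{equation}\label{eq:sand}
L\sub A\sub O\quad\Longrightarrow\quad b(Z)\le b(A).
\end{equation}
We also use freely that a decreasing family of compact sets eventually lies in
any neighbourhood of its intersection.

\section{Betti numbers of semi-Pfaffian sets}

This section proves (A). We allow slightly more than a variety: $V$ is a
{\em compact} set of dimension at most $d$ of the form
\begin{equation}\label{eq:V}
V=\{x\in\U\mid Q_1(x)=\cdots=Q_r(x)=0,\ h(x)\le0\},\qquad
\deg Q_i\le\beta,\quad\deg h\le2\beta .
\end{equation}
Varieties are the case $h=0$.

\subsection{Bound for varieties}

The first step is Milnor's argument \cite{Mi}.

\begin{lemma}\label{lem:milnor}
A compact set of the form \eqref{eq:V} satisfies
$b(V)\le\frac12\kappa_0(\beta)$.
\end{lemma}

\begin{proof}
Take a compact neighbourhood $N$ of $V$ inside a tame neighbourhood of $V$ in
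$\U$. Let $F=h+\omega\sum Q_i^2$ and $A=N\cap\{F\le\eta\}$. These sets decrease
to $V$ as $\omega\uparrow\infty$ and $\eta\downarrow0$. So we can arrange that
$A$ lies in the interior of $N$ and, by Sard's theorem, that $\eta$ is a regular
value of $F$. Then $A$ is a compact $n$-manifold with boundary in $\R^n$, and
\eqref{eq:sand} and Alexander duality give
$b(V)\le b(A)=\frac12b(\partial A)$.

For a generic orthonormal basis $u_1,\dots,u_n$, the function
$\langle u_1,\cdot\rangle$ is Morse on $\partial A$. Its critical points are
non-degenerate solutions of
$F-\eta=\partial_{u_2}F=\cdots=\partial_{u_n}F=0$. By the Morse inequalities,
$b(\partial A)\le\kappa_0(\beta)$.
\end{proof}

\subsection{Bound for a $\Pc$-closed formula}

Let $h_1,\dots,h_t$ be continuous definable functions on a set $T$. A
{\em sign cell} is the subset of $T$ obtained by prescribing the sign ($+$, $-$
or $0$) of each of them. For $J\sub\{1,\dots,t\}$, let $T_J$ be the set of
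points of $T$ where all $h_j$ with $j\in J$ vanish.

\begin{lemma}[Cutting]\label{lem:cut}
If $T$ is compact and definable and $X$ is a closed union of sign cells, then
$b(X)\le\sum_J2^{|J|}\,b(T_J)$.
\end{lemma}

\begin{proof}
For a locally closed definable set $A$, let $c(A)$ be the total dimension of its
rational cohomology with compact supports. Thus $c(A)=b(A)$ when $A$ is
compact. If $B$ is closed in $A$, the long exact sequence of the pair shows that
\begin{equation}\label{eq:tri}
\text{each of } c(A),\ c(B),\ c(A\setminus B)
\text{ is at most the sum of the other two.}
\end{equation}
Let $T_I^\circ$ be the part of $T_I$ where no $h_j$ with $j\notin I$ vanishes.
The set $X\cap T_I^\circ$ is open and closed in $T_I^\circ$. Cutting $X$ along
the zero sets of $h_1,\dots,h_t$ in turn, we get
\[ b(X)\le\sum_Ic(X\cap T_I^\circ)\le\sum_Ic(T_I^\circ). \]
Removing from $T_I$ the zero sets of the $h_j$, $j\notin I$, in turn, we get
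$c(T_I^\circ)\le\sum_{J\supseteq I}c(T_J)$. Each $T_J$ is compact, and it occurs
for $2^{|J|}$ sets $I$.
\end{proof}

\begin{lemma}[General position]\label{lem:gen}
Let $X\sub V$ be given by a $\Pc$-closed formula, and let $O$ be a neighbourhood
of $X$. There are $e_1,\dots,e_s>0$ and a closed union $X'$ of sign cells of the
$2s$ functions $P_i\pm e_i$ on $V$ such that
\[ X\sub X'\sub O\qquad\text{and}\qquad
\sum_{J:\,V_J\ne\varnothing}2^{|J|}\le(4s+1)^d. \]
\end{lemma}

\begin{proof}
Define $X'$ by relaxing the atoms to $P_i\ge-e_i$, $P_i\le e_i$ and
$|P_i|\le e_i$. These compact sets decrease to $X$ as $e\downarrow0$, so they
lie in $O$ for all small $e$. If $|I|=d+1$, the image of $V$ under
$(|P_i|)_{i\in I}$ has dimension at most $d$ in $\R^{d+1}$. Hence, for generic
$e$, no point of $V$ satisfies more than $d$ of the equations $|P_i|=e_i$. The
sum is then at most $\sum_{j\le d}\binom sj2^j\,2^j\le(4s+1)^d$.
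\end{proof}

\noindent{\bf Proof of (A):} Apply Lemma~\ref{lem:gen} with $O$ a tame
neighbourhood of $X$. By \eqref{eq:sand} and Lemmas~\ref{lem:cut}
and~\ref{lem:milnor},
\[ b(X)\le b(X')\le\sum_J2^{|J|}\,b(V_J)\le\tfrac12(4s+1)^d\,\kappa_0(\beta). \]
This proves (A) for every compact $V$ of the form \eqref{eq:V}.\hfill$\Box$

\section{Betti numbers of sub-Pfaffian sets}

This section is independent of the previous one. We prove the lemma from which
both (B) and \eqref{eq:C1} follow, and then deduce (B).

\subsection{Lifting a triangulation}

Let $f:X\to\R^n$ be continuous and let $O\sub\R^n$. Call a sequence of subspaces
$D^p\sub X^{p+1}$, $p\ge0$, {\em admissible} if
\begin{itemize}
\item[(i)] deleting any coordinate maps $D^p$ into $D^{p-1}$, for $p\ge1$;
\item[(ii)] $\conv\{f(x_0),\dots,f(x_p)\}\sub O$ for all
$(x_0,\dots,x_p)\in D^p$.
\end{itemize}

\begin{lemma}[Lifting]\label{lem:lift}
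Let $(D^p)$ be admissible, and let $\varphi:|K|\to O$ be a homotopy equivalence,
where $K$ is a finite simplicial complex with totally ordered vertices. Suppose
each vertex $v$ is assigned a point $x_v\in X$ so that, for every closed simplex
$\sigma=[v_0<\cdots<v_p]$,
\begin{itemize}
\item[{\rm(iii)}] $(x_{v_0},\dots,x_{v_p})\in D^p$;
\item[{\rm(iv)}] $\varphi(\sigma)$ and the points $f(x_{v_i})$ lie in one convex
subset of $O$.
\end{itemize}
Then $b_k(O)\le\sum_{p+q=k}b_q(D^p)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\Delta^p$ be the standard simplex. Starting from $R_{-1}=\varnothing$, form
$R_p$ by attaching $D^p\times\Delta^p$ to $R_{p-1}$ along
$D^p\times\partial\Delta^p$: a pair $(x,t)$ with $t_i=0$ is identified with the
pair obtained by deleting $x_i$ and $t_i$. This is well defined by (i), since
deletions commute. The boundary of $\Delta^p$ has a collar, so excision gives
\[ H_k(R_p,R_{p-1})\cong H_k(D^p\times\Delta^p,\,D^p\times\partial\Delta^p)
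\cong H_{k-p}(D^p). \]
By the exact sequences of these pairs, the space $R=R_{\dim K}$ satisfies
$b_k(R)\le\sum_{p+q=k}b_q(D^p)$.

By (iii) and (ii) we have continuous maps $|K|\to R\to O$, given by
\[ \textstyle\sum t_iv_i\longmapsto\bigl((x_{v_0},\dots,x_{v_p}),t\bigr),
\qquad (x,t)\longmapsto\sum t_if(x_i). \]
By (iv), the straight-line homotopy from their composite to $\varphi$ stays in
$O$. Thus $H_k(R)\to H_k(O)$ is onto.
\end{proof}

\subsection{Proof of (B)}

Say $Y\sub\R^n$. Take $\varphi:|K|\to Y$ and a tame neighbourhood $O$ of $Y$ in
$\R^n$ from Lemma~\ref{lem:tame}.

We first thicken the fibered products. Put $D^0=X$. Suppose that $D^{p-1}$ is a
definable open neighbourhood of $W^{p-1}_f$ in $X^p$. The tuples in $X^{p+1}$
that satisfy the conditions in (i) and (ii) form a definable open set
containing $W^p_f$. Let $D^p$ be a tame neighbourhood of $W^p_f$ in that set.
The sequence $(D^p)$ is admissible, and $b_q(D^p)=b_q(W^p_f)$.

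Now choose a compact set $C\sub X$ with $f(C)=\varphi(|K|)$. The continuous
function $\diam\{f(x_0),\dots,f(x_p)\}$ is positive on the compact set
$C^{p+1}\setminus D^p$. Choose $\e>0$ below its values there for all
$p\le\dim K$, and so small that $\varphi(|K|)^\e\sub O$. Subdivide $K$ until
$\diam\varphi(\sigma)<\e$ for every simplex, and pick $x_v\in C$ with
$f(x_v)=\varphi(v)$.

Condition (iii) holds by the choice of $\e$. Condition (iv) holds with the ball
of radius $\e$ about $\varphi(v_0)$. Lemma~\ref{lem:lift} gives
(B).\hfill$\Box$

\section{Topology of Hausdorff limits}

We apply Lemma~\ref{lem:lift} to an inclusion. This gives \eqref{eq:C1}, and
the bounds of Section~2 then give \eqref{eq:C2} and (D).

\subsection{Expanded diagonals}

\begin{proposition}[Approximation]\label{prop:approx}
Let $Z\sub\R^n$ be definable, with core $L$, and let $C$ be compact with
$L\sub C\sub Z$. For $\e\ll1$ and $\delta=(3n\e)^2$, every set $S\sub\R^n$ with
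$L\sub S^\e$ and $S\sub C^\e$ satisfies, for all $k$,
\[ b_k(Z)\le\sum_{p+q=k}b_q\bigl(D^p(S,\delta)\bigr). \]
\end{proposition}

\begin{proof}
Let $O$ be a tame neighbourhood of $Z$ in $\R^n$, and take $\e$ so small that
$C^{(3n+1)\e}\sub O$. Let $f:S\to\R^n$ be the inclusion and put
$D^p=D^p(S,\delta)$. Deleting a coordinate removes terms from $\rho_p$, which
gives (i). A tuple in $D^p$ lies in the closed ball of radius $3n\e$ about its
first point, which gives (ii).

Write $L=\varphi(|K|)$ and subdivide $K$ until $\diam\varphi(\sigma)<\e$ for
every simplex. Pick $x_v\in S$ with $|x_v-\varphi(v)|<\e$. A simplex of $K$ has
at most $n^2$ edges $vw$, and $|x_v-x_w|<3\e$ for each of them. This gives
(iii). Condition (iv) holds with the ball of radius $2\e$ about $\varphi(v_0)$.
Apply Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Proof of (C)}

The set $X_0=\check X$ is compact and definable. Take $Z=C=X_0$ in
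Proposition~\ref{prop:approx}, and take $\lambda$ so small that
$X_0\sub X_\lambda^\e$ and $X_\lambda\sub X_0^\e$. The choice $S=X_\lambda$
gives \eqref{eq:C1}.

For \eqref{eq:C2}, note that $\dim V_\lambda\le d$ for all but finitely many
$\lambda$. Take instead for $S$ the set given by Lemma~\ref{lem:gen}, with
$X_\lambda\sub S\sub X_0^\e$. Then $D^p(S,\delta)$ is a closed union of sign
cells of the functions $P_i(x_j)\pm e_i$, $0\le j\le p$, on the compact set
\[ T=(V_\lambda)^{p+1}\cap\{\rho_p\le\delta\}. \]
A subfamily $J$ of these functions is a tuple $(J_0,\dots,J_p)$ of subfamilies
of the $P_i\pm e_i$, and $T_J$ is empty unless every $(V_\lambda)_{J_j}$ is
non-empty. Each $T_J$ has the form \eqref{eq:V} in $(\U_\lambda)^{p+1}$, with
$h=\rho_p-\delta$. Lemmas~\ref{lem:milnor}, \ref{lem:cut} and~\ref{lem:gen}
therefore give
\[ b\bigl(D^p(S,\delta)\bigr)\le\tfrac12(4s+1)^{(p+1)d}\,\kappa_p(\beta). \]
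Summing over $p\le k$ proves \eqref{eq:C2}.\hfill$\Box$

\subsection{Betti numbers of a relative closure}

Part (D) requires a bound for arbitrary formulas. Such a bound is due to
Gabrielov and Vorobjov \cite{GV05}. We use a variant of their construction;
because of \eqref{eq:sand}, its homotopy type need not be identified.

\begin{lemma}[Arbitrary formulas]\label{lem:any}
Suppose $\U$ has an exhausting function $g$ of degree at most $2\beta$. Every
union $X$ of sign cells of $s$ functions $P_i$ of degree at most $\beta$ on $\U$
satisfies $b(X)\le(4s+2)^{2n}\kappa_0(\beta)$.
\end{lemma}

\begin{proof}
Let $L$ be a core of $X$, let $O$ be a tame neighbourhood of $X$ in $\U$, and
choose a compact set $V=\{g\ge c\}$ containing $L$. For each sign vector $\tau$
whose cell lies in $X$, let $j$ be its number of zeros and put
\[ A_\tau=\{x\in V\mid |P_i(x)|\le\e_j\text{ if }\tau_i=0,\ \
\tau_iP_i(x)\ge\delta_j\text{ if }\tau_i\ne0\}. \]
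We choose $\delta_j,\e_j>0$ for $j=s,s-1,\dots,0$. After stage $j$, the sets
defined so far will lie in $O$, and their interiors in $V$ will cover the points
of $L$ where at least $j$ of the $P_i$ vanish.

Those points not covered before stage $j$ form a compact set $L_j$, at each
point of which exactly $j$ of the $P_i$ vanish. If $j<s$, the $(j+1)$-th
smallest of the $|P_i|$ is continuous and positive on $L_j$, and we choose
$\delta_j$ below its values there. For $j=s$ any $\delta_j$ will do. With
$\e_j=0$ the new sets $A_\tau$ would lie in $X$, so they lie in $O$ for some
$\e_j>0$. Their interiors then cover $L_j$.

The union $A$ of all the $A_\tau$ satisfies $L\sub A\sub O$. It is given on $V$
by a closed formula in at most $4s(s+1)$ functions. We conclude by
\eqref{eq:sand} and (A), with $h=c-g$ and $d=n$.
\end{proof}

\noindent{\bf Proof of (D):} Replacing $X$ by $X\cup Y$ does not change
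$Z=(X,Y)_0$, so we may assume that $X_\lambda$ is compact. We may also assume
that $Z\ne\varnothing$. The sets $X_\lambda$ and $Y_\lambda$ tend to $\check X$
and $\check Y$ in the Hausdorff sense. This follows from compactness and the
monotonicity theorem, applied to the distance from a point to the fiber.

Write $\U$ for $\U_\lambda$. For $i\le m$, the product of $i$ copies of the
exhausting function exhausts $\U^i$, so Lemma~\ref{lem:any} applies there with
degree $\beta^*$. If $\check Y$ is empty, (D) follows from that lemma and
\eqref{eq:C1}.

Otherwise let $L$ be a core of $Z$ and let $3r=\mathrm{dist}(L,\check Y)>0$.
Following \cite[\S5.3]{Z}, remove the points close to $Y$ by putting
\[ C=\{x\in\check X\mid\mathrm{dist}(x,\check Y)\ge r\},\qquad
S=\{x\in X_\lambda\mid\mathrm{dist}(x,Y_\lambda)\ge2r\}. \]
If $2\e<r$ and both Hausdorff distances are less than $\e$, then $L\sub S^\e$
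and $S\sub C^\e$. So Proposition~\ref{prop:approx} gives
$b_k(Z)\le\sum_{p\le k}b(D^p(S,\delta))$.

Fix $p\le k$. The set $D^p(S,\delta)$ is compact; let $E$ be its complement in
$\U^{p+1}$. By Poincar\'e duality, $c=b$ on open subsets of Euclidean space, so
\eqref{eq:tri} gives
\[ b\bigl(D^p(S,\delta)\bigr)\le b(\U^{p+1})+b(E). \]
Now $E$ is the image of
\[ \bigl\{(x,y)\in\U^{p+1}\times Y_\lambda\bigm|
x\notin D^p(X_\lambda,\delta)\ \text{ or }\ |x_i-y|<2r\text{ for some }i\bigr\} \]
under the projection $\pi(x,y)=x$. The condition is open in $x$, so $\pi$ has
local sections $x\mapsto(x,y)$. It is therefore compact covering: split a
compact subset of $E$ into finitely many compact pieces and lift each by a
section. Since $E$ has no homology in degrees $\ge(p+1)n$, part (B) gives
\[ b(E)\le\sum_{j<(p+1)n}b(W^j_\pi). \]

The set $W^j_\pi$ is homeomorphic to a semi-Pfaffian subset of $\U^{p+j+2}$,
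where $p+j+2\le m$. It is described by at most
$(p+j+2)s+(p+1)(j+1)+1\le m(s+m)$ functions. Altogether $b_k(Z)$ is bounded by
at most $m^2$ terms $b(\U^{p+1})$ or $b(W^j_\pi)$. Applying
Lemma~\ref{lem:any} to each of them proves (D).\hfill$\Box$

\end{document}
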